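\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\EE{\mathbb{E}}
\def\pp{\mathfrak{p}}
\def\LL{\mathcal{L}}
\def\ep{\varepsilon}
\def\hP{\widehat{\Psi}}
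\def\hS{\widehat{S}}

\begin{document}
\title[Lyapunov spectrum of quantum wires]{The Lyapunov spectrum of chiral and superconducting quantum wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all Lyapunov exponents of the one-dimensional Dirac operator with isotropic white noise. The formulas hold at every non-zero energy, for any number of channels, and in each of the seven chiral and Bogoliubov--de Gennes symmetry classes. As an application, we show that at every critical point the localization length diverges according to the same explicit law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A \textit{disordered quantum wire} with $n$ channels is modelled by a Dirac operator on the line with a matrix white noise potential. Its transfer matrix at energy $\ep$ solves the Stratonovich equation
\begin{equation}\label{sde}
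dT_x=\bigl(\circ\, dB_x+\mu\sigma\,dx+\ep J\,dx\bigr)T_x,\qquad T_0=1.
\end{equation}
Here $T_x$ acts on $\FF^{2n}$, where $\FF=\RR,\CC$ or $\HH$ has real dimension $\beta$, and $J$ is the standard symplectic matrix. In seven of the ten symmetry classes of Altland and Zirnbauer \cite{AZ}, the Brownian motion $B$ commutes with a symmetry $\sigma$ that anticommutes with $J$. These are the \textit{chiral} classes BDI, AIII, CII and the \textit{Bogoliubov--de Gennes} (BdG) classes D, DIII, C, CI. The mean mass $\mu$ is any real number in the chiral classes, and is zero in the BdG classes. Precise definitions, including the normalization of $B$, are given in Section \ref{Section-notation}.

Let $\gamma_1(\ep)\geqslant\cdots\geqslant\gamma_n(\ep)\geqslant0$ be the non-negative Lyapunov exponents of \eqref{sde}. The number $1/\gamma_n(\ep)$ is the \textit{localization length}. Since $\sigma$ exchanges $\ep$ and $-\ep$, we may take $\ep\geqslant0$.

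The two ends of the energy axis are understood. At $\ep=0$ the singular values of $T_x$ form a diffusion, which was analyzed in \cite{BMSA, BFGM}. The wire can then be \textit{critical}, meaning that $\gamma_n(0)=0$. As $\ep\to\infty$ the symmetry $\sigma$ should become invisible, and one expects the equally spaced exponents of the Dorokhov--Mello--Pereyra--Kumar theory \cite{Dorokhov, MPK}. In between, the singular values no longer satisfy a closed equation.

\begin{problem}\label{problem}
Determine $\gamma_1(\ep),\ldots,\gamma_n(\ep)$, and in particular the localization length, for $0<\ep<\infty$.
\end{problem}

We solve Problem \ref{problem} in all seven classes. The answer is expressed through integrals
\[ Z_k(\ep)=\int_{D_k}e^{-\ep W}\chi\,d\nu_k ,\]
where $D_k$ is an open subset of a cone of positive semidefinite matrices of rank $k$, $W$ is a rational function, and $\chi$ is a product of powers of determinants (Definition \ref{Zdef}).

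\begin{theorem}\label{mainA}
For every $\ep>0$ and $1\leqslant k\leqslant n$, we have
\[ \gamma_1(\ep)+\cdots+\gamma_k(\ep)=-\ep\frac{d}{d\ep}\log Z_k(\ep).\]
Moreover, $\gamma_k(\ep)\to1+\beta(n-k)$ as $\ep\to\infty$.
\end{theorem}

The smallest exponent has a simpler description. Let $N(\ep)$ be the integrated density of states, counted from zero energy (Definition \ref{Ndef}). Let $\tau$ be the Bessel function of the symmetric space attached to the class (Definition \ref{taudef}). It is an integral of an elementary function in at most $n$ variables.

\begin{theorem}\label{mainB}
For every $\ep>0$, we have
\[ \gamma_n(\ep)=\frac{\ep N'(\ep)}{N(\ep)}=\ep\frac{d}{d\ep}\log\left(\ep\frac{d}{d\ep}\arg\tau(-i\ep)\right).\]
\end{theorem}

In class C, for instance, this is a rational function of $\ep$, and its limit for thick wires is explicit (Corollary \ref{classC}).

The critical wires are those in class D or DIII, and those in a chiral class with $\mu=\beta(2q-n-1)$ for some $q\in\{1,\ldots,n\}$. We take this list as the definition of criticality. Gruzberg, Read and Vishveshwara \cite{GRV} argued that all these critical points belong to a single universality class. The next theorem proves this for the localization length of \eqref{sde}, to all orders in $1/\log\ep$.

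\begin{theorem}\label{mainC}
For every critical wire there exist $\ep_0,\delta>0$ such that, as $\ep\to0^+$,
\[ \frac1{\gamma_n(\ep)}=\frac12\log\frac{\ep_0}{\ep}+\frac{\pi^2}{8\log(\ep_0/\ep)}+O(\ep^{\delta}).\]
\end{theorem}

By Theorem \ref{mainA}, our unit of length is the localization length at infinite energy. In this unit, the class and the number of channels enter the main terms only through $\ep_0$.

For one channel, \eqref{sde} is the continuum limit of Dyson's chain \cite{Dyson}. Its density of states and Lyapunov exponent are given by Bessel functions, by the work of Ovchinnikov and Erikhman \cite{OE} and of Bouchaud, Comtet, Georges and Le Doussal \cite{BCGL}. For several channels, Mudry, Brouwer and Furusaki \cite{MBF} computed the crossover of the conductance away from zero energy in the diffusive regime. Titov, Brouwer, Furusaki and Mudry \cite{TBFM} obtained the density of states by continuation from imaginary energies. Grabsch and Texier \cite{GT} expressed it in the chiral case through a matrix model, which also gives the sum of all the exponents. They computed the individual exponents at $\ep=0$ and left the case $\ep\ne0$ open. To our knowledge, Problem \ref{problem} had not been solved for general $n$ in any of the seven classes.

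\begin{remark}
The closest earlier result concerns the multichannel Schr\"odinger operator with matrix white noise, which has no symmetry $\sigma$. Fyodorov and Le Doussal \cite{FL} and Fyodorov \cite{Fyodorov} studied its Riccati process and density of states. Grabsch \cite{Grabsch} recently found its Lyapunov spectrum, and showed that the smallest exponent is proportional to the derivative of the logarithm of the integrated density of states. The first equality in Theorem \ref{mainB} is the counterpart of Grabsch's identity. Our proofs do not use these results.
\end{remark}

\begin{remark}
The exact formulas depend on the noise being Gaussian and isotropic. We make no claim about lattice models or anisotropic noise.
\end{remark}

\subsection{Outline of proof}
The sum $\gamma_1+\cdots+\gamma_k$ is an average with respect to a stationary measure on the Grassmannian of isotropic $k$-planes. We describe this measure as the image of an elementary measure on a larger space. There are three steps.

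\bigskip
\noindent\underline{\textit{Step (1)}} Let $\Psi$ be an isotropic family of $k$ solutions at energy $\ep$. Then $\sigma\Psi$ is a family of solutions at energy $-\ep$. Put $\hP=(\Psi,\sigma\Psi)$, and add to the state the Gram matrix $\Sigma=\int_{-\infty}^x\hP^t\hP$. We show that the resulting diffusion has an invariant density equal to $\exp(-\Tr\hP\Sigma^{-1}\hP^t)$ times powers of determinants. The expression in the exponential is also the growth rate of $\Tr\log\Sigma$. Its mean is therefore both a sum of Lyapunov exponents and a logarithmic derivative of the total mass. This gives Theorem \ref{mainA}.

\bigskip
\noindent\underline{\textit{Step (2)}} For $k=n$, we write $N(\ep)$ as the integral of a divergence over a cone. The boundary of this cone is the state space for $k=n-1$, so $N$ is proportional to $Z_{n-1}/Z_n$. This gives the first equality in Theorem \ref{mainB}. The second follows from the formula for $N$ of \cite{TBFM, GT}, which we prove in the form we need.

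\bigskip
\noindent\underline{\textit{Step (3)}} At a critical point, exactly one direction in the integral defining $\tau$ is flat. It produces a single logarithm, with a remainder of power order. This gives Theorem \ref{mainC}.

\begin{remark}
The Gram matrix in Step (1) is the variable of the double commutation method (see \cite{GesztesyTeschl}). It is also the exponential functional in Dufresne's identity \cite{Dufresne} and in its matrix version due to Rider and Valk\'o \cite{RV}.
\end{remark}

\subsection{Organization of paper}
\begin{description}
\item[Section \ref{Section-notation}] We define the seven classes, the spectral quantities, and the integrals $Z_k$ and $\tau$.
\item[Section \ref{Section-stationary}] We construct the stationary measure and deduce Theorem \ref{mainA}.
\item[Section \ref{Section-dos}] We compute $N$ in two ways, deduce Theorem \ref{mainB}, and work out class C.
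\item[Section \ref{Section-critical}] We expand $\tau$ at the origin and deduce Theorem \ref{mainC}.
\item[Appendix \ref{Appendix}] We derive the formula for $N$ in terms of $\tau$.
\end{description}

\section{Notation}\label{Section-notation}

\subsection{The seven classes}
Let $V:=\FF^{2n}$, with scalars acting on the right, and equip it with the Euclidean inner product $\re(u^*v)$. Put $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, in blocks of size $n$. We write $X^t$ for the adjoint of an $\RR$-linear map $X$. It agrees with $X^*$ when $X$ is $\FF$-linear.

Let $\Herm_k$ be the space of Hermitian $k\times k$ matrices over $\FF$. For such a matrix, $\tr$ and $\det$ denote the sum and the product of its $k$ eigenvalues. For an endomorphism $X$ of any real vector space, put
\[ \Tr X:=\frac1{4\beta}\tr_{\RR}X. \]
We also put $m:=\beta(n-1)+2$.

Define $\sigma:=\diag(s,-s)$, where $s$ is the orthogonal map of $\FF^n$ in the following table. Here $J_0$ is a real orthogonal matrix with $J_0^2=-1$, so $n$ is even in classes C and CI, and $\mathbf{i}$ is a unit imaginary quaternion.
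\[
\begin{array}{c|c|c|c|c|c|c}
\text{class}&\FF&s(v)&G_\sigma&r&m_o&m_l\\ \hline
\text{BDI}&\RR&v&GL(n,\RR)&n&1&-\\
\text{AIII}&\CC&v&GL(n,\CC)&n&2&-\\
\text{CII}&\HH&v&GL(n,\HH)&n&4&-\\ \hline
\text{D}&\CC&\bar v&O(n,n)&n&1&0\\
\text{DIII}&\HH&\mathbf{i}v&O(2n,\CC)&n&2&0\\
\text{C}&\CC&J_0\bar v&Sp(n/2,n/2)&n/2&4&3\\
\text{CI}&\RR&J_0v&Sp(n,\CC)&n/2&2&2
\end{array}
\]
In every case $\sigma$ is orthogonal, $\sigma^2=\pm1$ and $\sigma J=-J\sigma$. It is antilinear in classes D and C, and $\FF$-linear otherwise.

Let $G$ be the group of $\FF$-linear maps $T$ with $T^tJT=J$, and let $K$ be the subgroup of its orthogonal elements. The group $K$ is connected. Let $G_\sigma$ and $K_\sigma$ be the centralizers of $\sigma$. The last three columns of the table give the rank of $G_\sigma/K_\sigma$ and the multiplicities of its ordinary and long roots.

\begin{definition}
Let $\pp$ be the space of symmetric $\FF$-linear maps of $V$ that anticommute with $J$ and commute with $\sigma$. Give it the inner product $\Tr(XY)$, and let $\{B_j\}$ be an orthonormal basis. The process $B$ in \eqref{sde} is the standard Brownian motion in $\pp$.
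\end{definition}

In the chiral classes we have $\sigma\in\pp$. Since $\mu=0$ in the other classes, $T_x\in G$ in all cases.

\begin{lemma}\label{casimir}
We have $\sum_jB_j^2=m$.
\end{lemma}
\begin{proof}
The elements of $\pp$ are the matrices $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ with $a,b\in\Herm_n$, $sas^{-1}=a$ and $sbs^{-1}=-b$. Conjugation by $s$ is an orthogonal involution of $\Herm_n$. Choose an eigenbasis $\{h_j\}$ that is orthonormal for the quadratic form $\frac12\tr h^2$. It gives an orthonormal basis of $\pp$ with $B_j^2=\diag(h_j^2,h_j^2)$. The matrix $\sum_jh_j^2$ is unitarily invariant, hence scalar, and its trace is $2\dim\Herm_n=nm$.
\end{proof}

\subsection{Lyapunov exponents and density of states}
By the Cartan decomposition of $G$,
\begin{equation}\label{KAK}
T_x=k_1\diag(e^{t_1},\ldots,e^{t_n},e^{-t_1},\ldots,e^{-t_n})\,k_2
\end{equation}
with $k_1,k_2\in K$ and $t_1\geqslant\cdots\geqslant t_n\geqslant0$. The Lyapunov exponents are the limits $\gamma_j:=\lim_{x\to\infty}t_j/x$. They exist almost surely and in $L^1$, and they are deterministic.

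Regard $V$ as a complex vector space of dimension $\beta n$ by means of $J$, and let $\det_J$ be the corresponding determinant. For $T\in G$, let $T^{\pm}:=\frac12(T\mp JTJ)$ be its $J$-linear and $J$-antilinear parts. If $T=ke^X$ is the polar decomposition, then $T^+=k\cosh X$ and $T^-=k\sinh X$. Hence $T^+$ is invertible and
\begin{equation}\label{contraction}
\|(T^+)^{-1}T^-\|<1.
\end{equation}

\begin{definition}\label{Ndef}
Using the continuous branch of the argument, define
\[ N(\ep):=\lim_{x\to\infty}\frac1{\pi\beta x}\,\EE\arg{\det}_JT_x^+ .\]
\end{definition}

The existence of the limit is part of Lemma \ref{rotation}. This is the usual definition of the integrated density of states as a rotation number (cf. \cite{JM}). Without noise and mass it gives $n\ep/\pi$.

\subsection{The integrals}
An \textit{isotropic $k$-frame} is an injective $\FF$-linear map $\Psi:\FF^k\to V$ with $\Psi^*J\Psi=0$. It is \textit{orthonormal} if $\Psi^*\Psi=1$. The group $K$ acts transitively on orthonormal isotropic $k$-frames. Let $d_1\Psi$ be their invariant probability measure. Put
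\[ O_k:=\{A\in\Herm_{2n}\mid A\geqslant0,\ \operatorname{rank}A=k,\ AJA=0\}.\]
Its elements are the matrices $A=\Psi R\Psi^*$, where $\Psi$ is an orthonormal isotropic $k$-frame and $R\in\Herm_k$ is positive definite. Let $\nu_k$ be the image on $O_k$ of the measure $(\det R)^{\beta(n-k)}\,dR\,d_1\Psi$. It is homogeneous of degree
\begin{equation}\label{degree}
d_k:=\beta k(n-k)+\dim\Herm_k,\qquad\text{and}\qquad d_k-d_{k-1}=1+\beta(n-k).
\end{equation}

\begin{definition}\label{Zdef}
For $A\in O_k$, put $A_0:=\frac12(A+\sigma A\sigma^{-1})$ and $A_1:=\frac12(A-\sigma A\sigma^{-1})$. Let $D_k$ be the set of $A\in O_k$ such that $A_1J$ has spectral radius less than $1$. For $A\in D_k$, define
\[ W(A):=2\Tr\bigl((1+A_1J)^{-1}A_0\bigr),\qquad \chi(A):=\exp\Bigl(2\Tr\bigl((\mu\sigma-m)\log(1+A_1J)\bigr)\Bigr).\]
Define $Z_0:=1$ and
\[ Z_k(\ep):=\int_{D_k}e^{-\ep W(A)}\chi(A)\,d\nu_k(A),\qquad 1\leqslant k\leqslant n,\ \ep>0.\]
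\end{definition}

These integrals converge by Lemma \ref{bound}.

\begin{definition}\label{taudef}
In the chiral classes, let the positive roots be the linear forms $t_j-t_l$ $(j<l)$ on $\RR^r$, with multiplicity $m_\alpha=m_o$. In the BdG classes, let them be $t_j\pm t_l$ $(j<l)$ with multiplicity $m_o$, together with $2t_j$ with multiplicity $m_l$ if $m_l>0$. Let $\mathcal{C}$ be the chamber on which all positive roots are positive. For $\re\kappa>0$, define
\[ \tau(\kappa):=\int_{\mathcal{C}}\exp\Bigl(\mu\sum_jt_j-\frac{n\kappa}{2r}\sum_j\cosh2t_j\Bigr)\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(t)\,dt .\]
\end{definition}

\begin{lemma}\label{continuation}
The function $\tau$ extends holomorphically to $|\arg\kappa|<\pi$.
\end{lemma}
\begin{proof}
For $\kappa>0$, the substitution $u_j=\sqrt\kappa\sinh t_j$ preserves $\mathcal{C}$ and gives
\begin{equation}\label{rotated}
\tau(\kappa)=e^{-n\kappa/2}\int_{\mathcal{C}}e^{-\frac nr|u|^2}e^{\mu\sum_jt_j}\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(t)\prod_j\frac{du_j}{\sqrt{\kappa+u_j^2}},
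\end{equation}
where $t_j=\operatorname{arsinh}(u_j/\sqrt\kappa)$. The integrand is holomorphic for $|\arg\kappa|<\pi$. Locally uniformly in $\kappa$, it is bounded by a Gaussian times a polynomial in $u$.
\end{proof}

\section{The stationary measure}\label{Section-stationary}
In this section $\ep>0$ and $k\in\{1,\ldots,n\}$ are fixed.

\subsection{The Gram matrix}
Let $U:=\FF^k\oplus\FF^k$, regarded as a Euclidean space, and let $\eta:=\diag(1,-1)$ act on it. For an endomorphism $S$ of $\FF^k$, put $\hS:=\diag(S,S)$. For an $\FF$-linear map $\Psi:\FF^k\to V$, define the $\RR$-linear map
\[ \hP:U\to V,\qquad \hP(u,v):=\Psi u+\sigma\Psi v .\]

Let $\sigma$ act on $U$ by $(u,v)\mapsto(\pm v,u)$, where $\sigma^2=\pm1$ on $V$. Let a unit scalar $\lambda$ act by $(u,v)\mapsto(u\lambda,v\bar\lambda)$ in classes D and C, and by $(u,v)\mapsto(u\lambda,v\lambda)$ otherwise. These maps are orthogonal. We call a linear map \textit{equivariant} if it commutes with $\sigma$ and with the unit scalars. Then $\hP$ and $\hP^t$ are equivariant. The equivariant symmetric block diagonal maps of $U$ are exactly the $\hS$ with $S\in\Herm_k$. The maps $\eta$ and $J$ commute with the scalars and anticommute with $\sigma$.

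Suppose $\Psi^*J\Psi=0$. Then the antisymmetric map $\Omega:=\hP^tJ\hP$ has vanishing diagonal blocks, so it anticommutes with $\eta$. Therefore
\[ M:=\frac1{2\ep}\,\eta\,\Omega \]
is symmetric, equivariant and block off-diagonal.

\begin{definition}
For an isotropic $k$-frame $\Psi$ and $S\in\Herm_k$, put
\[ H:=\hP^t\hP,\qquad \Sigma:=\hS+M. \]
Let $Q_k$ be the manifold of pairs $(\Psi,S)$ for which $\Sigma$ is positive definite. On $Q_k$, define
\[ P:=\hP\,\Sigma^{-1}\hP^t,\qquad P^-:=\tfrac12(P+JPJ).\]
\end{definition}

By construction,
\begin{equation}\label{constraint}
\Omega=\ep\,[\eta,\Sigma].
\end{equation}
The map $P$ is symmetric, non-negative and equivariant. Hence $P^-$ is its orthogonal projection to $\pp$.

For $C$ in the Lie algebra of $G$, let $X_C$ be the vector field $\dot\Psi=C\Psi$, $\dot S=0$. Write $X_j:=X_{B_j}$. Let $Y$ be the vector field $\dot\Psi=\ep J\Psi$, $\dot S=\Psi^*\Psi$.

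\begin{lemma}\label{fields}
For $C\in\pp$, we have
\[ X_C\hP=C\hP,\qquad X_C\Sigma=0,\qquad Y\hP=\ep J\hP\eta,\qquad Y\Sigma=H .\]
\end{lemma}
\begin{proof}
The first and third identities hold because $C$ commutes with $\sigma$ and $J$ anticommutes with it. The second follows from $C^tJ+JC=0$. The third gives $Y\Omega=\ep(\eta H-H\eta)$, so $YM=\frac12(H-\eta H\eta)$ is the off-diagonal part of $H$. The diagonal part of $H$ is $\widehat{\Psi^*\Psi}=Y\hS$.
\end{proof}

Given $(\Psi_0,S_0)\in Q_k$, put
\begin{equation}\label{process}
\Psi_x:=T_x\Psi_0,\qquad S_x:=S_0+\int_0^x\Psi_y^*\Psi_y\,dy .
\end{equation}
By Lemma \ref{fields}, we have $d\Sigma_x=H_x\,dx\geqslant0$. So \eqref{process} is a diffusion that stays in $Q_k$ for all $x\geqslant0$. Its generator is
\[ \LL=\tfrac12\sum_jX_j^2+Y+\mu X_\sigma .\]

\subsection{The invariant density}
The map $\Psi\mapsto\Psi^*J\Psi$, with values in the skew-Hermitian matrices, is a submersion at every injective $\Psi$. Let $d\Psi$ be the Leray measure on its zero set, that is, $\delta(\Psi^*J\Psi)$ times Lebesgue measure. This measure is $G$-invariant. Hence the vector fields $X_C$ and $Y$ preserve $d\Psi\,dS$.

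\begin{definition}
Define a function on $Q_k$ by
\[ f:=\exp\Bigl(-\Tr P+2\Tr\bigl((\mu\sigma-m)\log\Sigma\bigr)\Bigr).\]
\end{definition}

\begin{proposition}\label{density}
We have $\frac12\sum_jX_j^2f=(Y+\mu X_\sigma)f$. Consequently $\int(\LL h)f\,d\Psi\,dS=0$ for all $h\in C_c^\infty(Q_k)$.
\end{proposition}
\begin{proof}
For $C\in\pp$, Lemma \ref{fields} gives $X_CP=CP+PC$. Thus $X_C\Tr P=2\Tr(CP)$ and $X_C^2\Tr P=4\Tr(C^2P)$. By Lemma \ref{casimir},
\begin{equation}\label{second}
\frac1{2f}\sum_jX_j^2f=2\Tr\bigl((P^-)^2\bigr)-2m\Tr P .
\end{equation}

Next, Lemma \ref{fields} gives $Y\Tr P=2\ep\Tr(\eta\Sigma^{-1}\Omega)-\Tr P^2$. Using $\Omega^t=-\Omega$ and then \eqref{constraint}, we get
\[ 2\ep\Tr(\eta\Sigma^{-1}\Omega)=\ep\Tr\bigl([\eta,\Sigma^{-1}]\,\Omega\bigr)=-\Tr(\Sigma^{-1}\Omega\,\Sigma^{-1}\Omega)=-\Tr(PJPJ).\]
Hence $Y\Tr P=-2\Tr(PP^-)=-2\Tr((P^-)^2)$. Since $\Sigma$ commutes with $\sigma$, we also have
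\[ Y\Tr\bigl((\mu\sigma-m)\log\Sigma\bigr)=\Tr\bigl((\mu\sigma-m)\Sigma^{-1}H\bigr)=\mu\Tr(\sigma P)-m\Tr P .\]
Finally, $\mu X_\sigma\log f=-2\mu\Tr(\sigma P)$. Adding these contributions shows that $(Y+\mu X_\sigma)\log f$ equals the right side of \eqref{second}. The last assertion follows by integration by parts.
\end{proof}

\subsection{Passing to the quotient}
The group $GL_k(\FF)$ acts freely and properly on $Q_k$ by $(\Psi,S)\mapsto(\Psi g,g^*Sg)$. This action sends $\Sigma$ to $\widehat g^{\,t}\Sigma\,\widehat g$, fixes $P$, and commutes with $X_C$ and $Y$. Note that $S>0$ on $Q_k$, because $S$ is a diagonal block of $\Sigma$.

\begin{lemma}\label{descent}
The map $(\Psi,S)\mapsto A:=\ep^{-1}\Psi S^{-1}\Psi^*$ identifies $Q_k/GL_k(\FF)$ with $D_k$, and $\Tr P=\ep W(A)$. The measure $f\,d\Psi\,dS$ is $GL_k(\FF)$-invariant. Its quotient by Haar measure is proportional to $e^{-\ep W}\chi\,d\nu_k$.
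\end{lemma}
\begin{proof}
The orbits of pairs $(\Psi,S)$ with $S>0$ correspond bijectively to the points $A\in O_k$. We have $\hP\hS^{-1}\hP^t=2\ep A_0$ and $\hP\hS^{-1}\eta\hP^t=2\ep A_1$. Define the equivariant map $\Xi:=\frac1{2\ep}\hS^{-1}\eta\hP^tJ$ from $V$ to $U$. Then
\begin{equation}\label{swap}
\Xi\hP=\hS^{-1}M,\qquad \hP\,\Xi=A_1J .
\end{equation}
So these two maps have the same non-zero eigenvalues. The eigenvalues are real, and conjugation by $\eta$ shows that they are symmetric about $0$. Hence $\Sigma>0$ if and only if $A\in D_k$. In that case
\[ P=\hP(1+\Xi\hP)^{-1}\hS^{-1}\hP^t=2\ep(1+A_1J)^{-1}A_0,\]
and so $\Tr P=\ep W(A)$.

By \eqref{swap}, $\hS^{-1}\Sigma$ and $1+A_1J$ have the same determinant. In the chiral classes this holds on each eigenspace of $\sigma$, and $\hS$ has equal determinants on the two eigenspaces. Since $\Tr\log\hS=\frac12\log\det S$, we obtain
\begin{equation}\label{fA}
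f=(\det S)^{-m}e^{-\ep W(A)}\chi(A).
\end{equation}

The action of $g$ multiplies $(\det S)^{-m}d\Psi\,dS$ by a positive character of $GL_k(\FF)$. Such a character is determined by its values on scalars $\lambda>0$. The dimension of $\Herm_k$ exceeds that of the skew-Hermitian matrices by $k(2-\beta)$. So the value at $\lambda$ is $\lambda^{-2km+2\beta nk+2k(2-\beta)}=1$, which proves invariance.

Every isotropic frame is an orthonormal one multiplied by some $g$, and $d\Psi$ is $K$-invariant. Hence the quotient measure is proportional to the image of $f\,d_1\Psi\,dS$. For $R=S^{-1}$ we have $dS=(\det R)^{-\beta(k-1)-2}dR$, so
\begin{equation}\label{inversion}
(\det S)^{-m}dS=(\det R)^{\beta(n-k)}dR .
\end{equation}
The last assertion now follows from \eqref{fA} and the homogeneity of $\nu_k$.
\end{proof}

\begin{lemma}\label{bound}
There is a constant $C$ such that, on $D_0\cup\cdots\cup D_n$,
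\[ W\geqslant\Tr A\qquad\text{and}\qquad \chi+\|(1+A_1J)^{-1}\|\leqslant C(1+W)^C .\]
\end{lemma}
\begin{proof}
The statement does not involve $\ep$, so we use the formulas above with $\ep=1$ and $S=1$. The spectrum of $M$ is symmetric, so $0<\Sigma<2$. Hence $W=\Tr(\Sigma^{-1}H)\geqslant\frac12\Tr H=\Tr A$.

Let $\lambda$ be the smallest eigenvalue of $\Sigma$, and let $u$ be a unit eigenvector. Then $2(1-\lambda)=|\Omega u|\leqslant\|\hP\|\,|\hP u|$. We also have $4\beta W\geqslant|\hP u|^2/\lambda$ and $4\beta W\geqslant\frac12\|\hP\|^2$. Therefore
\[ (4\beta W)^2\geqslant 2(1-\lambda)^2/\lambda .\]
So $\|\Sigma^{-1}\|$ and $\|\hP\|$ are bounded by polynomials in $W$. The same then holds for $\chi=\exp(2\Tr((\mu\sigma-m)\log\Sigma))$ and for $(1+A_1J)^{-1}=1-\hP\Sigma^{-1}\Xi$.
\end{proof}

By Lemma \ref{bound}, $Z_k$ is finite and may be differentiated under the integral sign. Let $\pi_k:=Z_k(\ep)^{-1}e^{-\ep W}\chi\,d\nu_k$, and write $\langle\,\cdot\,\rangle$ for the mean with respect to $\pi_k$.

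\begin{corollary}\label{stationary}
The probability measure $\pi_k$ is stationary for the image of \eqref{process} in $D_k$.
\end{corollary}
\begin{proof}
Every $h\in C_c^\infty(D_k)$ is the integral over $GL_k(\FF)$ of a function in $C_c^\infty(Q_k)$, and $\LL$ commutes with this integration. Hence $\langle\LL h\rangle=0$, by Proposition \ref{density} and Lemma \ref{descent}. By Echeverr\'ia's theorem \cite[Chapter 4, Theorem 9.17]{EK}, a probability measure with this property is the marginal of a stationary solution of the martingale problem for $\LL$. Our diffusion has smooth coefficients and does not explode, so it is the only solution with this initial law.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}
Start \eqref{process} from a pair that is independent of $B$, whose image in $D_k$ has law $\pi_k$, and for which $\Psi_0$ is orthonormal. We first claim that
\begin{equation}\label{volume}
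\frac1{2x}\log\det(\Psi_x^*\Psi_x)\longrightarrow\gamma_1+\cdots+\gamma_k\qquad\text{in probability.}
\end{equation}
In the notation of \eqref{KAK}, let $b$ be the matrix formed by the first $k$ rows of $k_2\Psi_0$. Then
\[ \det(b^*b)\leqslant e^{-2(t_1+\cdots+t_k)}\det(\Psi_x^*\Psi_x)\leqslant1 .\]
The number $\det(b^*b)$ depends only on $k_2$ and the span of $\Psi_0$. If this span had the $K$-invariant law, the law of $\det(b^*b)$ would not depend on $k_2$. It would also have no atom at $0$, because $\det(b^*b)$ comes from a non-zero analytic function on the connected group $K$. The actual span is independent of $k_2$, and its law is absolutely continuous with respect to the invariant one. Hence $\log\det(b^*b)$ is tight, uniformly in $x$. This proves \eqref{volume}.

The function $\Tr\log\Sigma-\frac12\log\det(\Psi^*\Psi)$ is $GL_k(\FF)$-invariant. By Corollary \ref{stationary}, its law does not depend on $x$. So $x^{-1}\Tr\log\Sigma_x$ has the limit \eqref{volume} as well. On the other hand,
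\[ \Tr\log\Sigma_x-\Tr\log\Sigma_0=\int_0^x\Tr P_y\,dy=\int_0^x\ep W(A_y)\,dy ,\]
where $A_y$ is the image of $(\Psi_y,S_y)$ in $D_k$. By the ergodic theorem, the right side divided by $x$ converges in $L^1$ to a random variable of mean $\langle\ep W\rangle$. Therefore
\[ \gamma_1+\cdots+\gamma_k=\langle\ep W\rangle=-\ep\frac d{d\ep}\log Z_k(\ep).\]

To let $\ep\to\infty$, replace $A$ by $A/\ep$ in the integrals. Then $\ep W(A/\ep)\to2\Tr A$ and $\chi(A/\ep)\to1$, and Lemma \ref{bound} gives dominated convergence. Hence $\langle\ep W\rangle$ tends to the mean of $2\Tr A$ for the normalized measure $e^{-2\Tr A}d\nu_k$. By homogeneity this mean is $d_k$, and \eqref{degree} gives the stated limit. \qed

\section{The density of states}\label{Section-dos}

\subsection{Real energies}
In this subsection $k=n$, and we represent points of $D_n$ by pairs $(\Psi,S)$ with $\Psi$ orthonormal.

\begin{lemma}\label{rotation}
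For $\ep>0$, the limit defining $N(\ep)$ exists, and
\[ \pi N(\ep)=2\ep\,\Bigl\langle\Tr\bigl((\hS-M)\Sigma^{-1}H\bigr)-2\mu\Tr(\sigma M)\Bigr\rangle .\]
\end{lemma}
\begin{proof}
The image $L$ of $\Psi$ is a real Lagrangian subspace of $V$, with orthogonal projector $\Pi=\Psi\Psi^*$. Let $\phi(L):=\beta^{-1}\arg\det_J(e_1,\ldots,e_{\beta n})$, where $(e_a)$ is a real basis of $L$. This function is multivalued, but $d\phi$ is a smooth form on the compact manifold of such subspaces. Using an orthonormal basis, we find
\[ X_C\phi=\beta^{-1}\sum_a(Je_a,Ce_a)=-4\Tr(\Pi JC).\]
The $J$-linear map that agrees with $T_x$ on $L$ is $T_x^++T_x^-(2\Pi-1)$. By \eqref{contraction}, the increment of $\phi$ along $T_xL$ differs from $\beta^{-1}\arg\det_JT_x^+$ by a bounded amount. So It\^o's formula and Corollary \ref{stationary} give $\pi N(\ep)=\langle\LL\phi\rangle$.

The vector field $X_j$ is complete on $D_n$ and preserves the measure $e^{\Tr P}\pi_n$, because it fixes $\Sigma$. Also $|X_j\Tr P|$ is at most a constant times $\Tr P$. We may therefore integrate by parts, and we get $\frac12\langle X_j^2\phi\rangle=\langle\Tr(B_jP)\,X_j\phi\rangle$. Now sum over $j$. Since $J(P-P^-)$ is antisymmetric, we may replace $P^-$ by $P$ in the result:
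\begin{equation}\label{current}
\pi N(\ep)=-4\,\bigl\langle\Tr\bigl(\Pi J(P+\ep J+\mu\sigma)\bigr)\bigr\rangle .
\end{equation}

We have $\Pi-\sigma\Pi\sigma^{-1}=\hP\eta\hP^t$. Thus $\Tr(\Pi X)=\frac12\Tr(\eta\hP^tX\hP)$ whenever $X$ anticommutes with $\sigma$. This gives
\[ \Tr(\Pi JP)=\ep\Tr(M\Sigma^{-1}H),\qquad \mu\Tr(\Pi J\sigma)=\ep\mu\Tr(\sigma M).\]
Substitute these identities and $\Tr\Pi=\frac12\Tr H$ into \eqref{current}, and use $\Sigma-2M=\hS-M$.
\end{proof}

\begin{proposition}\label{ratio}
There is a constant $c>0$, independent of $\ep$, such that
\[ N(\ep)=c\,\frac{Z_{n-1}(\ep)}{Z_n(\ep)},\qquad\ep>0 .\]
\end{proposition}
\begin{proof}
Fix an orthonormal $\Psi$. The map $M^2$ is symmetric, equivariant and block diagonal, so $M^2=\widehat{\Gamma}$ for some $\Gamma\in\Herm_n$. Let $\xi$ be the vector field $\dot S=S^2-\Gamma$ on $\Herm_n$. Then $\xi\Sigma=\hS^2-M^2$, which is the symmetric part of $\Sigma(\hS-M)$. It follows that
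\begin{align*}
\xi\Tr P&=-\Tr\bigl((\hS-M)\Sigma^{-1}H\bigr),\\
\xi\Tr\bigl((\mu\sigma-m)\log\Sigma\bigr)&=\Tr\bigl((\mu\sigma-m)(\hS-M)\bigr)=-\mu\Tr(\sigma M)-\tfrac m2\tr S .
\end{align*}
The divergence of $\xi$ is the trace of the map $h\mapsto Sh+hS$ on $\Herm_n$, which is $m\tr S$. Hence
\begin{equation}\label{divergence}
\dv(f\xi)=\Bigl(\Tr\bigl((\hS-M)\Sigma^{-1}H\bigr)-2\mu\Tr(\sigma M)\Bigr)f .
\end{equation}
The bracket is the function averaged in Lemma \ref{rotation}.

We integrate \eqref{divergence} in the variable $R=S^{-1}$. By \eqref{fA} and \eqref{inversion} with $k=n$, we have $f\,dS=F\,dR$, where $F$ is the value of $e^{-\ep W}\chi$ at $\ep^{-1}\Psi R\Psi^*$. This formula defines $F$ on the part of the closed cone $R\geqslant0$ that is mapped to $D_0\cup\cdots\cup D_n$. Extend $F$ by zero to the rest of the cone. By Lemma \ref{bound}, the extension is Lipschitz, and it decays exponentially together with its gradient.

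In the variable $R$, the field $\xi$ is $\dot R=-1+R\Gamma R$. The term $R\Gamma R$ is tangent to the boundary of the cone, since $u^*R\Gamma Ru=0$ when $Ru=0$. By the divergence theorem it does not contribute, and
\[ \int\dv(f\xi)\,dS=-\int_{R>0}\frac{d}{dt}\Big|_{t=0}F(R+t)\,dR .\]
Let $\lambda_1>\cdots>\lambda_n>0$ be the eigenvalues of $R$. Then $dR$ is a constant times the product of $\prod_{j<l}(\lambda_j-\lambda_l)^\beta\,d\lambda$ and the invariant measure on the eigenvectors. This density is unchanged when all the $\lambda_j$ are translated by $t$. So the last integral reduces to the integral of $F$ over the face $\lambda_n=0$, with density
\[ \prod_{j<n}\lambda_j^\beta\prod_{j<l<n}(\lambda_j-\lambda_l)^\beta .\]
After integration with respect to $d_1\Psi$, this is the integral over $O_{n-1}$ against a fixed multiple of $\nu_{n-1}$. By homogeneity,
\[ \iint\dv(f\xi)\,dS\,d_1\Psi=c'\ep^{d_{n-1}}Z_{n-1}(\ep),\qquad \iint f\,dS\,d_1\Psi=\ep^{d_n}Z_n(\ep),\]
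where $c'>0$ depends only on $n$ and $\beta$. Since $d_n-d_{n-1}=1$, the result follows from Lemma \ref{rotation}.
\end{proof}

\subsection{Imaginary energies}
The following formula is due in substance to \cite{TBFM} and, in the chiral case, to \cite{GT}.

\begin{proposition}\label{imaginary}
For $\ep>0$ we have $\tau(-i\ep)\ne0$, and
\[ \gamma_1(\ep)+\cdots+\gamma_n(\ep)-i\pi N(\ep)=-2\ep\frac d{d\ep}\log\tau(-i\ep).\]
\end{proposition}
\begin{proof}
The proof is given in Appendix \ref{Appendix}.
\end{proof}

\begin{remark}
Comparing real parts with Theorem \ref{mainA} shows that $Z_n(\ep)$ is a constant multiple of $|\tau(-i\ep)|^2$. For one chiral channel, $\tau(\kappa)=K_{\mu/2}(\kappa/2)$, and this identity is a form of Nicholson's integral for $J_\nu^2+Y_\nu^2$. Proposition \ref{ratio} then says that $1/N(\ep)$ is proportional to $J_{\mu/2}^2(\ep/2)+Y_{\mu/2}^2(\ep/2)$, in agreement with \cite{OE, BCGL}.
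\end{remark}

\subsection{Proof of Theorem \ref{mainB}}
By Theorem \ref{mainA}, we have $\gamma_n=\ep\frac d{d\ep}\log(Z_{n-1}/Z_n)$. By Proposition \ref{ratio}, this equals $\ep N'/N$. The imaginary part of Proposition \ref{imaginary} reads
\begin{equation}\label{Ntau}
\pi N(\ep)=2\ep\frac d{d\ep}\arg\tau(-i\ep),
\end{equation}
which gives the second equality. \qed

\begin{corollary}\label{classC}
In class C, let $n=2r$, and let $a_1,\ldots,a_r$ be the zeros of the Laguerre polynomial $L_r$. Then
\[ \gamma_n(\ep)=1+2\,\frac{\sum_ja_j\,(a_j^2+\ep^2)^{-2}}{\sum_ja_j^{-1}(a_j^2+\ep^2)^{-1}} .\]
For every $y>0$, we have
\[ \lim_{r\to\infty}\gamma_{2r}(y/r)=1+y\frac d{dy}\log\re\frac{I_2(2\sqrt{iy})}{I_0(2\sqrt{iy})} ,\]
where $I_0$ and $I_2$ are modified Bessel functions.
\end{corollary}
\begin{proof}
Substitute $\cosh2t_j=1+u_j/\kappa$ in Definition \ref{taudef}. Up to a constant and a real power of $\kappa$, $\tau(\kappa)$ becomes $e^{-r\kappa}$ times the mean of $\prod_j(u_j+2\kappa)$ for the weight $\prod_{j<l}(u_j-u_l)^4\prod_ju_je^{-u_j}$ on $\RR_{>0}^r$. By the Laguerre case of Aomoto's formula \cite{Aomoto}, the mean of $u_1\cdots u_j$ is $2^jr!/(r-j)!$. So the mean of the product is $2^rr!\,L_r(-\kappa)$. Since $\sum_ja_j^{-1}=r$, formula \eqref{Ntau} gives
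\[ \pi N(\ep)=2\sum_j\frac{\ep^3}{a_j(a_j^2+\ep^2)},\]
and the first assertion follows.

The polynomials $g_r(v):=L_r(-v/r)$ converge locally uniformly to $g(v):=I_0(2\sqrt v)$, and $\pi N(y/r)=2y\re(1-g_r'(iy)/g_r(iy))$. We have $g-g'=I_2(2\sqrt v)$. Moreover $g(v)=\prod_j(1+v/b_j)$ with $b_j>0$ and $\sum_jb_j^{-1}=1$. Hence $g(iy)\neq0$ and $\re(1-g'(iy)/g(iy))>0$, so we may pass to the limit in the logarithmic derivative.
\end{proof}

\section{Proof of the critical law}\label{Section-critical}
Suppose the wire is critical, so that $r=n$. Define numbers $\ell_j$ by
\[ \sum_j\ell_jt_j=\mu\sum_jt_j+\sum_{\alpha>0}m_\alpha\alpha(t).\]
Then $\ell_j=\mu+\beta(n+1-2j)$ in the chiral classes, and $\ell_j=2m_o(n-j)$ in classes D and DIII. In both cases there is an index $q$ such that $\ell_q=0$, $\ell_j\geqslant1$ for $j<q$, and $\ell_j\leqslant-1$ for $j>q$. Put $a:=\frac12\sum_j|\ell_j|$.

\begin{lemma}\label{expansion}
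There exist $b,\ep_0,\delta>0$ such that
\[ \kappa^a\tau(\kappa)=b\log(\ep_0/\kappa)+O(|\kappa|^\delta)\]
as $\kappa\to0$ in the sector $|\arg\kappa|\leqslant2\pi/3$.
\end{lemma}
\begin{proof}
First let $\kappa>0$. Up to a constant factor,
\[ \tau(\kappa)=\int_{\RR^n}\prod_je^{\ell_jt_j-\frac\kappa2\cosh2t_j}\prod_{\alpha>0}\bigl(1-e^{-2\alpha(t)}\bigr)_+^{m_\alpha}\,dt .\]
Put $y_j:=\kappa e^{2t_j}$ for $j<q$, $y_j:=\kappa e^{-2t_j}$ for $j>q$, and $s_\pm:=\kappa e^{\pm2t_q}$. Note that $s_+s_-=\kappa^2$. Each $e^{-2\alpha(t)}$ is then a monomial $z_\alpha$ of one of the forms
\[ y_j/y_l,\qquad s_\pm/y_j,\qquad s_+s_-/(y_jy_l)\qquad(j\ne l).\]
Hence $\kappa^a\tau(\kappa)$ is a constant multiple of $\int_\RR\Phi(\kappa e^{2t},\kappa e^{-2t})\,dt$, where
\[ \Phi(s_+,s_-):=e^{-\frac{s_++s_-}4}\int_{\RR_{>0}^{n-1}}\prod_{j\ne q}y_j^{\frac{|\ell_j|}2-1}e^{-\frac{y_j}4-\frac{s_+s_-}{4y_j}}\prod_{\alpha>0}(1-z_\alpha)_+^{m_\alpha}\,dy .\]
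This function is defined for all $s_\pm\geqslant0$, and $\Phi(0,0)>0$.

The functions $e^{-z}$ and $(1-z)_+^{m_\alpha}$ take values in $[0,1]$, and they differ from $1$ by at most $Cz^{1/4}$. Since $|\ell_j|\geqslant1$, an extra factor $y_j^{-1/4}$ in any of the variables is integrable. Therefore
\[ |\Phi(s_+,s_-)-\Phi(s_+,0)|\leqslant Cs_-^{1/4},\qquad |\Phi(s_+,s_-)-\Phi(0,s_-)|\leqslant Cs_+^{1/4} .\]
It follows that
\begin{align*}
\int_0^\infty\Phi(\kappa e^{2t},\kappa e^{-2t})\,dt&=\frac12\int_\kappa^\infty\Phi(s,0)\frac{ds}s+O(\kappa^{1/4})\\
&=\frac12\Phi(0,0)\log\frac1\kappa+\text{const}+O(\kappa^{1/4}).
\end{align*}
The integral over $t<0$ is treated in the same way. Thus there are $b,\ep_0>0$ such that the remainder $h(\kappa):=\kappa^a\tau(\kappa)-b\log(\ep_0/\kappa)$ is $O(\kappa^{1/4})$ on the positive axis.

Now let $|\arg\kappa|\leqslant3\pi/4$ and $|\kappa|\leqslant\frac12$, and use \eqref{rotated}. The number $t_j$ there differs from $\operatorname{arsinh}(u_j/\sqrt{|\kappa|})$ by a bounded amount. Also $|\kappa+u_j^2|$ is comparable to $|\kappa|+u_j^2$. Hence
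\[ |\tau(\kappa)|\leqslant C\prod_j\int_\RR e^{\ell_jt-|\kappa|\sinh^2t}\,dt\leqslant C'|\kappa|^{-a}\log\frac1{|\kappa|},\]
so $h(\kappa)=O(\log(1/|\kappa|))$ in this sector. Apply the two-constants theorem in the variable $\log\kappa$, on rectangles of fixed size having one side on the real axis. It gives $h(\kappa)=O(|\kappa|^\delta)$ for $|\arg\kappa|\leqslant2\pi/3$, with some $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
By Cauchy's estimates, the remainder in Lemma \ref{expansion} stays $O(|\kappa|^\delta)$ on the ray $\kappa=-i\ep$ after applying $\kappa\frac d{d\kappa}$ once or twice. On this ray $\log(\ep_0/\kappa)=\Lambda+i\pi/2$, where $\Lambda:=\log(\ep_0/\ep)$. So \eqref{Ntau} gives
\[ N(\ep)=\frac1{\Lambda^2+\pi^2/4}+O(\ep^\delta),\qquad \ep N'(\ep)=\frac{2\Lambda}{(\Lambda^2+\pi^2/4)^2}+O(\ep^\delta).\]
By Theorem \ref{mainB}, after decreasing $\delta$,
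\[ \frac1{\gamma_n(\ep)}=\frac{N(\ep)}{\ep N'(\ep)}=\frac{\Lambda}2+\frac{\pi^2}{8\Lambda}+O(\ep^\delta).\qedhere\]
\end{proof}

\appendix
\section{Proof of Proposition \ref{imaginary}}\label{Appendix}
We follow the method of \cite{TBFM, GT}: find the stationary law at imaginary energy, then continue analytically.

Let $V_\CC:=V\otimes_\RR\CC$. In this appendix $i$ is the imaginary unit of the second factor, and $\tr$, $\det$ and $*$ refer to this complex structure. The map $iJ$ is a Hermitian involution, with eigenspaces $E_\pm$ of dimension $\beta n$. Replace $\ep$ by $i\kappa$ in \eqref{sde}, where $\re\kappa\geqslant0$, and write $T_x=\left(\begin{smallmatrix}a_x&b_x\\c_x&d_x\end{smallmatrix}\right)$ with respect to $E_+\oplus E_-$.

\bigskip
\noindent\underline{\textit{A normal family.}} Every solution $\psi$ satisfies
\begin{equation}\label{flux}
d(\psi^*iJ\psi)=2\re\kappa\,|\psi|^2dx .
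\end{equation}
Hence $T_x$ maps the graph of a strict contraction $E_+\to E_-$ to another such graph. In particular, $a_x+b_x\rho$ is invertible whenever $\|\rho\|<1$. It follows that $\|a_x^{-1}b_x\|\leqslant1$, and that $\rho_x:=c_xa_x^{-1}$ is a strict contraction.

The elements of $\pp$ are block off-diagonal. So It\^o's formula gives
\begin{equation}\label{ito}
\log\det a_x=\beta n\kappa x+\int_0^xp(\rho_y)\,dy+\text{(a martingale)},
\end{equation}
where $p$ is a polynomial that does not depend on $\kappa$, and the martingale has a bounded integrand. Put $w_x(\kappa):=(\beta x)^{-1}\EE\log\det a_x$. The functions $w_x(\kappa)-n\kappa$ are then holomorphic for $\re\kappa>0$, continuous up to the boundary, and bounded uniformly in $x$ and $\kappa$.

For $\kappa=-i\ep$, the number $\det a_x$ is the complex conjugate of $\det_JT_x^+$. In the notation of \eqref{KAK}, its modulus is $\prod_j\cosh^\beta t_j$. Therefore
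\begin{equation}\label{boundary}
\lim_{x\to\infty}w_x(-i\ep)=\gamma_1(\ep)+\cdots+\gamma_n(\ep)-i\pi N(\ep),\qquad\ep>0 .
\end{equation}

\bigskip
\noindent\underline{\textit{The stationary law for $\kappa>0$.}} Let $\mathcal{P}:=\exp\pp\simeq G_\sigma/K_\sigma$, with the invariant metric $\Tr((z^{-1}dz)^2)$. For $z\in\mathcal{P}$, the subspace
\[ E(z):=\{\psi\mid z\psi=iJ\psi\}=z^{-1/2}E_+\]
is the graph of a strict contraction. Put $\mathcal{U}(z):=\kappa\Tr z+\mu\Tr(\sigma\log z)$. Its gradient on $\mathcal{P}$ is $\frac\kappa2(z^2-1)+\mu\sigma z$. Consider the diffusion on $\mathcal{P}$ given by
\[ dz=-(\circ\,dB)\,z-z\,(\circ\,dB)-2\nabla\mathcal{U}(z)\,dx .\]
It does not explode, because the drift of the proper function $\Tr z$ is at most a constant times $\Tr z$. Along a solution $\psi$ of \eqref{sde}, the vector $z\psi-iJ\psi$ satisfies a homogeneous linear equation. Hence $T_xE(z_0)=E(z_x)$.

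The Casimir element of $G_\sigma$ acts on $\mathcal{P}$ as $4\Delta$, where $\Delta$ is the Laplacian. So on $K_\sigma$-invariant functions, the generator of $z_x$ equals $2\Delta-2\nabla\mathcal{U}\cdot\nabla$. The generator commutes with $K_\sigma$. Averaging over $K_\sigma$, we see that the generator applied to any test function has integral zero against $e^{-\mathcal{U}}dz$. As in Corollary \ref{stationary}, the normalization of this measure is stationary.

Write $z=ke^{2t}k^{-1}$ in polar coordinates. The volume density is proportional to $\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(t)$ \cite[Chapter I, Theorem 5.8]{Helgason}. The eigenvalues of $z$ are $e^{\pm2t_j}$, each of multiplicity $n/r$ over $\FF$. In the chiral classes the sign of $\mu$ can be changed by $z\mapsto z^{-1}$. So the total mass of $e^{-\mathcal{U}}dz$ is a constant multiple of $\tau(\kappa)$, and the stationary mean of $\Tr z$ is $-\tau'(\kappa)/\tau(\kappa)$.

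\bigskip
\noindent\underline{\textit{The limit for $\kappa>0$.}} Take $z_0$ stationary and independent of $B$, and let $E(z_0)$ be the graph of $\rho$. Put $\Theta_x:=T_x\binom1\rho$ and $h_x:=\Theta_x^*iJ\Theta_x$. By \eqref{flux} and the equality $E(z)=z^{-1/2}E_+$,
\[ \frac d{dx}\log\det h_x=2\kappa\tr\bigl(h_x^{-1}\Theta_x^*\Theta_x\bigr)=\kappa\tr\bigl(z_x^{-1}(1+iJ)\bigr)=4\beta\kappa\Tr z_x .\]
The difference $\log\det h_x-2\log|\det(a_x+b_x\rho)|$ is a function of $z_x$, so it is stationary. The difference $\log|\det(a_x+b_x\rho)|-\log|\det a_x|$ is bounded in terms of $\|\rho\|$, because $\|a_x^{-1}b_x\|\leqslant1$. By the ergodic theorem, $(\beta x)^{-1}\log|\det a_x|$ converges in probability to a random variable of mean
\[ w(\kappa):=-2\kappa\,\tau'(\kappa)/\tau(\kappa).\]
By \eqref{ito} it is bounded in $L^2$ for $x\geqslant1$, so its expectation converges to $w(\kappa)$.

The composition of $\sigma$ with complex conjugation is an antilinear bijection that commutes with $iJ$ and with $T_x$. Hence $\det a_x$ is real, and it is positive by continuity. Therefore $w_x(\kappa)\to w(\kappa)$ for all $\kappa>0$.

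\bigskip
\noindent\underline{\textit{Conclusion.}} By Vitali's theorem, $w_x\to w$ on the half-plane $\re\kappa>0$, and $w(\kappa)-n\kappa$ is bounded there. A zero of $\tau$ at a point $-i\ep$ would be a pole of $w$, so there is no such zero. By the uniform bound and the Poisson formula, the boundary values of $w_x$ converge weakly to those of $w$. Hence the right side of \eqref{boundary} equals $w(-i\ep)$ for almost every $\ep>0$. Both functions are continuous, by Theorem \ref{mainA}, Proposition \ref{ratio} and Lemma \ref{continuation}. So they agree for every $\ep>0$. \qed

\end{document}
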